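\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\der{\partial}
\def\OO{{\cal O}}
\def\CD{{\cal D}}
\def\CE{{\cal E}}
\def\CF{{\cal F}}
\def\CL{{\cal L}}
\def\CM{{\cal M}}
\def\mA{\mathbb{A}}
\def\mP{\mathbb{P}}
\def\fg{\mathfrak{g}}
\def\fc{\mathfrak{c}}
\def\fL{\mathfrak{L}}
\def\fH{\mathfrak{H}}
\def\slt{\mathfrak{sl}_2}
\def\La{\Lambda}
\def\bX{\overline{X}}
\def\Der{{\rm Der}}
\def\End{{\rm End}}
\def\tr{{\rm tr}}
\def\ad{{\rm ad}\,}
\def\op{{\rm op}}

\begin{document}

\title{Rings of Differential Operators Embed in the Weyl Algebras and in the Weyl Division Rings (the Embedding Problem)}
\author{Claude}
\date{Autonomous unpublished manuscript}

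\maketitle

\begin{abstract}
The centralizer of a non-scalar element of the first Weyl algebra $A_1$ is the coordinate algebra of an affine curve with one place at infinity. Dixmier found the first example of positive genus in 1968. Since then only special curves have been realized by commuting operators with polynomial coefficients.

We prove that, once all the Weyl algebras $A_n$ are allowed, {\em every} such curve occurs, together with its whole ring of differential operators. For an affine curve $X$, possibly singular, the following are equivalent: (i) $\OO(X)$ embeds in a Weyl algebra, (ii) $\CD(X)$ embeds in a Weyl algebra, (iii) $X$ has one place at infinity. For a smooth curve of genus $g\geq 1$ the algebra $A_{24g}$ suffices.

We also prove that the Weyl division rings are universal in all dimensions: for {\em every} irreducible affine variety $X$, the ring $\CD(X)$ embeds in the division ring $Q(A_n)$ for some $n$. In particular, so does every finitely generated field extension of the ground field.
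\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic zero. Curves and varieties are reduced and irreducible. An {\em embedding} is an injective unital homomorphism of $K$-algebras.

For an affine variety $X$, we write $\OO(X)$ for its coordinate algebra and $\CD(X)$ for its ring of differential operators. The $n$'th {\em Weyl algebra} is $A_n=\CD(\mA^n)$. The quotient division ring of an Ore domain $A$ is denoted by $Q(A)$, and $Q(A_n)$ is the $n$'th {\em Weyl division ring}.

The study of the centralizers in $A_1$ goes back to Amitsur \cite{Ami} and Dixmier \cite{Dix}. The centralizer of a non-scalar element $a$ is commutative and is a finitely generated $K[a]$-module, so it is the coordinate algebra of a curve. Bavula \cite{Bav} treated $A_1$ and the rings $\CD(X)$ on smooth curves side by side. He showed that they share the Dixmier partition, the commutativity of centralizers, and the answer to Dixmier's problem 6. These results describe the types of the elements of a centralizer, but they do not say which algebras occur. This leads to the following problem.

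{\bf The embedding problem}. {\em Which algebras $\OO(X)$ and $\CD(X)$ are subalgebras of a Weyl algebra, or of a Weyl division ring?}

{\sc Definition}. An affine curve $X$ has {\bf one place at infinity} if its normalization is obtained from a smooth projective curve by removing one point.

The degree function on $A_n$ shows that this condition is necessary for $\OO(X)\subseteq A_n$. It is classical that the condition is sufficient if power series coefficients are allowed \cite{Kr,Mum}. Much less is known for polynomial coefficients.
\begin{itemize}
\item Dixmier \cite{Dix} found elliptic curves in $A_1$. Mironov \cite{Mir} found hyperelliptic curves of every genus, and Mokhov \cite{Mok} realized such curves by operators of arbitrary rank. Davletshina and Mironov \cite{DM} realized the generic curve $y^2=F(x)$ with $\deg F=5$. In large genus these curves are very special. We know of no earlier result that realizes a general curve of large genus in any $A_n$.
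\item For the rings $\CD(X)$ the known result is an obstruction. Bell, Ingalls and Ramkumar \cite{BIR} proved that if $X$ and $Y$ are smooth curves and $Q(\CD(X))$ embeds in $Q(\CD(Y))$, then the genus of $X$ does not exceed that of $Y$. So $\CD(X)$ does not embed in $Q(A_1)$ if $X$ has positive genus.
\item The commutative analogue is as restrictive as possible. By L\"uroth's theorem, a curve whose coordinate algebra lies in a polynomial algebra is rational.
\end{itemize}

Our first result solves the embedding problem for curves (Section \ref{curves}).

\begin{theorem}\label{main1}
Let $X$ be an affine curve, not necessarily smooth. The following statements are equivalent.
\begin{enumerate}
\item $\OO(X)$ embeds in a Weyl algebra $A_n$ for some $n$.
\item $\CD(X)$ embeds in a Weyl algebra $A_n$ for some $n$.
\item $X$ has one place at infinity.
\end{enumerate}
If these hold and $X$ is smooth of genus $g\geq 1$, then one can take $n=24g$.
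\end{theorem}

\begin{corollary}\label{Morita}
$(K=\mathbb{C})$ Every domain that is Morita equivalent to $A_1$ embeds in a Weyl algebra.
\end{corollary}

{\it Proof}. Such a domain is isomorphic to $\CD(X)$ where $\OO(X)=K+x^rK[x]$ for some $r\geq 1$, see \cite{BW}. This curve has one place at infinity. $\Box$

For comparison, the extension of Dixmier's problem 1 proposed in \cite{BEE} predicts that such a domain embeds in $A_1$ only if it is isomorphic to $A_1$. That prediction follows from the two-dimensional Jacobian Conjecture \cite{KBF}.

Our second result solves the embedding problem for the Weyl division rings in all dimensions (Section \ref{fields}). There is no restriction at all.

\begin{theorem}\label{main2}
Let $X$ be an arbitrary affine variety. Then the division ring $Q(\CD(X))$ embeds in the Weyl division ring $Q(A_n)$ for some $n$.
\end{theorem}

\begin{corollary}\label{allfields}
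Each of the following algebras embeds in a Weyl division ring:
\begin{enumerate}
\item a finitely generated field extension of $K$,
\item a prime factor algebra of the universal enveloping algebra of a solvable algebraic Lie algebra.
\end{enumerate}
\end{corollary}

{\it Proof}. $1$. Such a field is $K(X)\subseteq Q(\CD(X))$ for some $X$.

$2$. By \cite{MR}, 14.2.11 and 14.7.6, such an algebra is a domain, and it has a localization of the form $Z\otimes\CD(\mA^r\times\mathbb{G}_m^s)$ where $Z$ is a finitely generated commutative domain. Apply statement 1 to the field of fractions of $Z$. $\Box$

The proofs start from two known ideas. The first is that commuting differential operators come from a family of vector bundles on a curve, moving along a flow that has a pole at one point (Drinfeld \cite{Dr}, Krichever and Novikov \cite{KN}, Mumford \cite{Mum}). We describe the bundles by lines attached to points of the curve, as with the Tyurin parameters in \cite{KN}. The second idea is that an isomonodromic flow \cite{JMU,Kr2} makes the vector fields on the curve act too. For $X=\mA^1$ this is the familiar link between isomonodromy and the string equation $[P,Q]=1$.

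These constructions give operators whose coefficients are functions on a moduli space, with poles along a theta divisor. We do not integrate the flow. We regard it as a vector field, and we replace the moduli space by an {\em affine space} which avoids the theta divisor and to which the vector field lifts polynomially. This is the main new step (Sections \ref{avoid} and \ref{bundles}). It needs bundles of rank two, since an affine space has no non-constant maps to a Jacobian.

The price is that $n$ grows with the genus. We do not decide which curves occur in $A_1$ itself, and we do not claim that the image of $\OO(X)$ is a maximal commutative subalgebra. See the questions at the end of the paper.

\section{Smooth Morphisms of Affine Spaces that Avoid a Small Subset}\label{avoid}

In Sections \ref{avoid}--\ref{curves} the ground field is an algebraically closed field $k$ of characteristic zero. We take $k=K$ for Theorem \ref{main1}, and a larger field for Theorem \ref{main2}.

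The next lemma uses the standard method of moving a small smooth subvariety into a linear subspace by a triangular automorphism (compare \cite{Kal}).

\begin{lemma}\label{avoidlemma}
Let $\Sigma\subset\mA^L$ be a closed subset of dimension $\leq\rho$, where $\rho\geq 0$ and $L\geq 3\rho+3$. Then there is a smooth morphism $\mA^{L+\rho+1}\to\mA^L$ whose image does not meet $\Sigma$.
\end{lemma}

{\it Proof}. Consider the morphism
$$\gamma:\mA^3\to\mA^2,\quad (x,y,z)\mapsto(\alpha,\,x+\alpha z),\quad{\rm where}\quad \alpha=x+x^2y-1 .$$
If $\alpha=0$ then $x\neq 0$, so the image of $\gamma$ does not contain the origin. The form $d\alpha$ vanishes nowhere, and
$$d\alpha\wedge d(x+\alpha z)=x^2\,dy\wedge dx+\alpha\,d\alpha\wedge dz .$$
The first term is nonzero where $\alpha=0$, and the second is nonzero where $\alpha\neq 0$. So $\gamma$ is smooth.

Choose closed subsets $\Sigma=\Sigma_\rho\supseteq\cdots\supseteq\Sigma_{-1}=\emptyset$ such that each $\Sigma_i\backslash\Sigma_{i-1}$ is empty or smooth of dimension $i$. We construct smooth morphisms $\pi_i:\mA^{L+i}\to\mA^L$ that avoid $\Sigma_{i-1}$, starting with $\pi_0={\rm id}$.

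Suppose that $\pi_i$ is given and $i\leq\rho$. The closed subset $Y=\pi_i^{-1}(\Sigma_i)$ is empty or smooth of dimension $2i$. Since $L+i-2\geq 2(2i)+1$, a general linear projection $\mA^{L+i}\to\mA^{L+i-2}$ restricts to a closed embedding of $Y$. Hence, on $Y$, the two remaining coordinates are polynomials in the first $L+i-2$ coordinates. After a triangular automorphism of $\mA^{L+i}$ we have $Y\subseteq\mA^{L+i-2}\times\{0\}$. Put $\pi_{i+1}=\pi_i\circ({\rm id}\times\gamma)$. The morphism $\pi_{\rho+1}$ is the required one. $\Box$

\section{An Affine Space of Vector Bundles without Cohomology}\label{bundles}

Let $X$ be an affine curve with one place $p$ at infinity, and let $R=\OO(X)$. We use the following notation.
\begin{itemize}
\item $C$ is the smooth projective model of $X$, $K_C$ is its canonical divisor, and $t\in k(C)$ is a local parameter at $p$.
\item $\bX=X\cup\{p\}$ is the projective completion of $X$ that is smooth at $p$, and $g$ is its arithmetic genus. Smooth points of $\bX$ are identified with points of $C$.
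\item $\fc\subseteq R$ is the conductor of $R$ in $\OO(C\backslash p)$. It is the ideal of an effective divisor $Z$ on $C\backslash p$. If $X$ is smooth then $Z=0$.
\item $\rho:=3h^0(K_C+p+2Z)+\max\{0,\deg(K_C+p+2Z)\}$.
\end{itemize}

The line bundles of degree $g-1$ on $\bX$ with $H^0=H^1=0$ form a non-empty open subset of the irreducible variety ${\rm Pic}^{g-1}(\bX)$. So we can choose two of them, $\CL_1$ and $\CL_2$, with $\CL_1\otimes\CL_2\simeq\OO((2g-2)p)$. Fix an integer $a$ such that both bundles $\CL_i(ap)$ are very ample and
$$L:=2g-2+2a\geq 3\rho+3 .$$
Choose disjoint reduced divisors $W_i\in|\CL_i(ap)|$, $i=1,2$, that consist of smooth points of $X$. Write
$$W=W_1+W_2=q_1+\cdots+q_L .$$
There is an element $f\in R$ with divisor $W-Lp$. It is a local parameter at each $q_j$ and a unit at all other points of $X$.

Let $\ell=(\ell_1,\ldots,\ell_L)\in(\mP^1)^L$ be a sequence of lines in $k^2$. Define a vector bundle of rank two on $\bX$ by
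$$V_\ell:=\{v\in\OO_{\bX}(W-ap)^2\;|\;(fv)(q_j)\in\ell_j\;\;{\rm for\;all}\;j\}.$$

\begin{lemma}\label{U}
There is an open subset $U\subset(\mP^1)^L$ such that $U\simeq\mA^L$ and $H^0(V_\ell)=H^1(V_\ell)=0$ for all $\ell\in U$.
\end{lemma}

{\it Proof}. The bundle $\OO(W-ap)$ contains $\OO(W_1-ap)\simeq\CL_1$. So it has $H^1=0$ and $h^0=L/2$. Therefore $H^0(V_\ell)$ and $H^1(V_\ell)$ are the kernel and the cokernel of a map
$$H^0(\OO(W-ap))^2\to\bigoplus_{j=1}^L k^2/\ell_j$$
between spaces of dimension $L$. Its determinant $\tau(\ell)$ is linear in the homogeneous coordinates of each $\ell_j$.

Let $\ell^0_j$ be the first coordinate axis if $q_j\in W_1$, and the second one if $q_j\in W_2$. Then $V_{\ell^0}\simeq\CL_1\oplus\CL_2$, so $\tau(\ell^0)\neq 0$. Let $U_0$ be a point, and put
$$U_i:=\{(\ell_1,\ldots,\ell_i)\in U_{i-1}\times\mP^1\;|\;\tau(\ell_1,\ldots,\ell_i,\ell^0_{i+1},\ldots,\ell^0_L)\neq 0\}.$$
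Choose coordinates $\ell_i=[y_0:y_1]$ with $\ell_i^0=[1:0]$. The condition reads $\lambda y_0+\mu y_1\neq 0$, where $\lambda$ and $\mu$ are multilinear forms in $\ell_1,\ldots,\ell_{i-1}$, and $\lambda$ does not vanish on $U_{i-1}$. So the function $\lambda y_1/(\lambda y_0+\mu y_1)$ gives an isomorphism $U_i\simeq U_{i-1}\times\mA^1$. Take $U=U_L$. $\Box$

The next sheaf, on $C$, controls the deformations of the bundles $V_\ell$:
$$\CE_\ell:=\{G\in\slt\otimes\OO_C(W-p-2Z)\;|\;(fG)(q_j)\,\ell_j=0\;\;{\rm for\;all}\;j\}.$$
A traceless matrix that kills $\ell_j$ is a multiple of a fixed nonzero nilpotent matrix $n_j$, whose kernel and image both equal $\ell_j$.

\begin{lemma}\label{Sigma}
The set $\Sigma:=\{\ell\in U\;|\;H^1(C,\CE_\ell)\neq 0\}$ is closed in $U$, and $\dim\Sigma\leq\rho$.
\end{lemma}

{\it Proof}. The set is closed by semicontinuity. By Serre duality, $H^1(C,\CE_\ell)$ is dual to the space of all
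$$\Phi\in\slt\otimes H^0(K_C+p+2Z)\quad{\rm such\;that}\quad\tr(\Phi(q_j)n_j)=0\;\;{\rm for\;all}\;j .$$
The $j$'th condition says that $\ell_j$ is an eigenline of $\Phi(q_j)$. Fix $\Phi\neq 0$. It vanishes at no more than $\deg(K_C+p+2Z)$ of the points $q_j$. At each of the other points there are at most two choices for $\ell_j$. Since $\Phi$ varies in a space of dimension $3h^0(K_C+p+2Z)$, the bound follows. $\Box$

The number $\rho$ does not depend on $L$, and this is what allows us to apply Lemma \ref{avoidlemma}. We obtain a {\em smooth} morphism
$$S_1:=\mA^{L+\rho+1}\to U\backslash\Sigma .$$

Let $S=S_1\times\mA^e$ for some $e\geq 0$, and let $\La=\OO(S)$. Pulling back the bundles $V_\ell$, we get a vector bundle $V$ on $\bX\times S$. We regard $\ell_j$ as a direct summand of $\La^2$. Put
$$M:=H^0(X\times S,V)=\{v\in f^{-1}(R\otimes\La)^2\;|\;(fv)(q_j)\in\ell_j\;\;{\rm for\;all}\;j\}.$$
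This is a projective $R\otimes\La$-module of rank two, and
\begin{equation}\label{pairing}
\langle v,v'\rangle:=f\det(v,v')\in R\otimes\La
\end{equation}
is a perfect pairing on it. Expansion at $p$ identifies $M$ with a submodule of $\La((t))^2$. A $k$-derivation of $\La$ acts on vectors and matrices entrywise, and it kills $k(C)$.

\begin{proposition}\label{family}
\begin{enumerate}
\item $\La((t))^2=M\oplus t^a\La[[t]]^2$.
\item For every $\Pi\in\slt(\La((t)))$ there are $\xi\in\Der_k(\La)$ and a traceless matrix $G$ with entries in $f^{-1}\fc^2\otimes\La$ such that
$$(\xi+G)M\subseteq M\quad{\rm and}\quad G\equiv\Pi\mod t\,\slt(\La[[t]]).$$
\end{enumerate}
\end{proposition}

{\it Proof}. $1$. The kernel and the cokernel of the map $M\to\La((t))^2/t^a\La[[t]]^2$ are the groups $H^i(\bX\times S,V)$, $i=0,1$. They vanish by Lemma \ref{U} and base change.

$2$. Let $\CE$ be the bundle on $C\times S$ with fibres $\CE_\ell$. Since $S$ avoids $\Sigma$, we have $H^1(C\times S,\CE)=0$. So there is a section $G$ of $\CE$ over $(C\backslash p)\times S$ that satisfies the congruence.

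For every $\xi$, the operator $\xi+G$ preserves $M$ away from $W$, because $\fc\subseteq R$. At $q_j$, the completion of $M$ is $\La[[f]]^2+f^{-1}\ell_j$, and
$$G=f^{-1}G_{-1}+G_0+\cdots,\qquad G_{-1}\ell_j=0,\qquad G_{-1}\La^2\subseteq\ell_j .$$
Hence $\xi+G$ preserves this completion if and only if
$$\xi(v)+G_0v\in\ell_j\quad{\rm for\;all}\;\;v\in\ell_j .$$
The map $v\mapsto\xi(v)\bmod\ell_j$ is an element of ${\rm Hom}(\ell_j,\La^2/\ell_j)$, namely the image of $\xi$ under the differential of $\ell_j:S\to\mP^1$. So these $L$ conditions just prescribe the image of $\xi$ under the differential of $S\to(\mP^1)^L$. This morphism is smooth and $S$ is affine, so such a $\xi$ exists. $\Box$

\section{The Ring $\CD(X)$ on a Curve with One Place at Infinity Embeds in a Weyl Algebra}\label{curves}

We keep the notation of Section \ref{bundles}, and we put $\theta:=t\der_t$.

Let $u^2=t$, and identify $\La((t))^2$ with $\La((u))$ by $(v_1,v_2)\mapsto v_1+v_2u$. Then multiplication by $u$ is a traceless matrix, and it anticommutes with the matrix $H$:
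$$u=\begin{pmatrix}0&t\\1&0\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Every element of $\slt(\La((t)))$ is a series of homogeneous terms. A term of even degree $j$ lies in $\La u^jH$, and a term of odd degree $j$ lies in $\La u^j+\La u^jH$. Let $\fg_j$ be the set of series whose terms all have degree $\geq j$. Elements of $\fg_j$ raise the order in $u$ by at least $j$, and
$$[\fg_i,\fg_j]\subseteq\fg_{i+j},\qquad\theta(\fg_j)\subseteq\fg_j,\qquad\fg_2\subseteq t\,\slt(\La[[t]])\subseteq\fg_1 .$$

\begin{lemma}\label{free}
Suppose that an operator $\Xi=\xi+G$ preserves $M$, where $\xi\in\Der_k(\La)$ and $G\in u^{-1}+\fg_0$. Then $M$ is a free module of rank one over the Ore extension $\La[\der;\xi]$, where $\der$ acts as $\Xi$. The same holds when $\La$ is replaced by its field of fractions.
\end{lemma}

{\it Proof}. By Proposition \ref{family}.(1), $M$ maps isomorphically onto $\La((u))/u^{2a}\La[[u]]$. Let $\psi\in M$ correspond to $u^{2a-1}$. Then $\Xi^j\psi=u^{2a-1-j}+\cdots$, where the dots denote higher powers of $u$. So the elements $\Xi^j\psi$, $j\geq 0$, form a $\La$-basis of $M$. $\Box$

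Next we introduce connections on $M$ along the curve. They are $\La$-linear. A rational connection preserves the pairing (\ref{pairing}) if and only if it has the form
\begin{equation}\label{nabla}
\nabla=d+\frac{df}{2f}+B,\qquad B=\beta\,\frac{dt}{t},\qquad\tr\,\beta=0 .
\end{equation}
Fix an odd integer $r\geq 3$.

{\sc Definition}. A connection (\ref{nabla}) is {\bf admissible} if
\begin{enumerate}
\item it is regular on $M$ at the smooth points of $X$,
\item $B$ is regular at the points of $Z$ and vanishes along $Z$, that is, its entries lie locally in $\fc\,\Omega_C\otimes\La$,
\item $\beta\in u^{-r}+\fg_{1-r}$.
\end{enumerate}

The difference of two admissible connections is a global section of a vector bundle $\CF$ on $C\times S$. The sections of $\CF$ are the traceless matrices of relative $1$-forms that are regular as endomorphisms of $M$ at the smooth points of $X$, vanish along $Z$, and lie in $\fg_{1-r}\,dt/t$ at $p$.

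\begin{lemma}\label{universal}
One can choose $r$ and $e$ so that, over $S=S_1\times\mA^e$, there is an admissible connection $\nabla$ on $M$ with the following property. If $w_1,\ldots,w_e$ are the coordinates on $\mA^e$, then the commutators $\Phi_i:=[\der/\der w_i,\nabla]$ form a $\La$-basis of $H^0(C\times S,\CF)$.
\end{lemma}

{\it Proof}. First we work over $S_1$. Replacing $r$ by $r+2$ replaces $\CF$ by $\CF(p)$. So for large $r$ the group $H^1$ of $\CF$ vanishes on every fibre of $C\times S_1\to S_1$, by Serre's vanishing theorem. Fix such an $r$.

Admissible connections exist locally on $C\times S_1$. Near $p$ take $\beta=u^{-r}$. Near $q_j$ take the connection with horizontal basis $f^{-1}v,\,v'$, where $v,v'$ is a local basis of $\OO_{S_1}^2$ and $v$ generates $\ell_j$. Elsewhere take $B=0$. So the admissible connections form a torsor under $\CF$. Since $H^1(C\times S_1,\CF)=0$, there is a global one, $\nabla^0$.

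The module $H^0(C\times S_1,\CF)$ is finitely generated and projective over $\OO(S_1)$, and its formation commutes with base change. By the Quillen--Suslin theorem it has a basis $\Phi_1,\ldots,\Phi_e$. Put $\nabla=\nabla^0+\sum w_i\Phi_i$. $\Box$

From now on $S$ and $\nabla$ are as in Lemma \ref{universal}. Thus $S=\mA^n$, where $n=L+\rho+1+e$. Note that the operators $\der/\der w_i$ preserve $M$.

\begin{lemma}\label{action}
The connection $\nabla$ makes $M$ a $\CD(X)$-module, and this action commutes with $\La$.
\end{lemma}

{\it Proof}. Recall that $\CD(X)=\{P\in k(C)[\der_t]\;|\;PR\subseteq R\}$. The algebra $k(C)[\der_t]$ acts on $k(C)\otimes_RM$ through $\nabla$. It suffices to check the inclusion $PM\subseteq M$ after completing along $\{x\}\times S$, for each $x\in X$. If $x$ is smooth, then both $P$ and $\nabla$ are regular at $x$.

Let $x$ be singular, and let $\widehat R$ be the completion of $R\otimes\La$ along $\{x\}\times S$. It is a subring of $\prod_i\La[[z_i]]$, with one factor for each branch of $X$ at $x$. It contains the ideal of this product generated by $\fc$, and $P$ preserves it. Let $\Psi$ be the solution of $d\Psi+B\Psi=0$ with constant term $1$ on each branch. Since $B$ vanishes along $Z$, we have $\Psi\equiv 1$ modulo $\fc$. So $\Psi\in GL_2(\widehat R)$.

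The unit $f$ has a square root in $\widehat R$. The columns of $f^{-1/2}\Psi$ therefore form a horizontal basis of the completion $\widehat R^2$ of $M$. In this basis $P$ acts on each coordinate separately, so it preserves $\widehat R^2$. $\Box$

\begin{proposition}\label{flow}
There is an operator $\Xi=\xi+G$ that preserves $M$ and commutes with $\nabla$, where $\xi\in\Der_k(\La)$, the traceless matrix $G$ has entries in $f^{-1}\fc^2\otimes\La$, and $G\in u^{-1}+\fg_0$.
\end{proposition}

{\it Proof}. We have $u^{-r}=t^{(1-r)/2}u^{-1}$. So, for some $b\in\La$,
$$\beta\in t^{(1-r)/2}\,\Pi+\fg_{2-r},\quad{\rm where}\quad\Pi:=u^{-1}+bH .$$
By Proposition \ref{family}.(2), there is an operator $\xi+G$ that preserves $M$ and has $G\in\Pi+\fg_1$. Consider its commutator with $\nabla$:
\begin{equation}\label{kappa}
\kappa:=[\xi+G,\nabla]=\xi(B)-dG-[B,G]=\big(\xi(\beta)-\theta(G)-[\beta,G]\big)\frac{dt}{t}.
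\end{equation}
We claim that $\kappa$ is a global section of $\CF$. It is traceless. It is regular on $M$ at the smooth points of $X$, since $\xi+G$ and $\nabla$ are. It vanishes along $Z$, since $B$ vanishes along $Z$ and $G$ vanishes along $2Z$. At $p$ we have $\xi(\beta)\in\fg_{1-r}$ and $\theta(G)\in\fg_{-1}\subseteq\fg_{1-r}$. Finally, $\Pi$ commutes with $t^{(1-r)/2}\Pi$, so
$$[\beta,G]\in[\fg_{2-r},\fg_{-1}]+[\fg_{-r},\fg_1]\subseteq\fg_{1-r}.$$
This proves the claim.

By Lemma \ref{universal}, $\kappa=\sum c_i\Phi_i$ with $c_i\in\La$. Replace $\xi$ by $\xi-\sum c_i\,\der/\der w_i$. The new operator still preserves $M$, and it commutes with $\nabla$. $\Box$

{\bf Proof of Theorem \ref{main1}}. Let $k=K$.

$(3\Rightarrow 2)$ Let $\Xi=\xi+G$ be as in Proposition \ref{flow}, and let $T=\La[\der;\xi]$. By Lemma \ref{free}, $M$ is a free $T$-module of rank one. The action of $\CD(X)$ on $M$ commutes with $\La$ and with $\Xi$. So we have a homomorphism
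$$\CD(X)\to\End_T(M)\simeq T^{\op}.$$
It is injective. Indeed, a nonzero ideal of $\CD(X)$ contains a nonzero element of $R$ (take iterated commutators with elements of $R$), and $M$ is a torsion-free $R$-module.

In particular, $T$ is not commutative, so $\xi\neq 0$. Hence the map $T\to\CD(S)=A_n$, $\der\mapsto\xi$, is injective. Since $A_n^{\op}\simeq A_n$, the ring $\CD(X)$ embeds in $A_n$.

$(2\Rightarrow 1)$ This is clear, since $\OO(X)\subseteq\CD(X)$.

$(1\Rightarrow 3)$ Let $\OO(X)\subseteq A_n$. The total degree on $A_n$ is additive on products and is positive on non-scalar elements. So $-\deg$ extends to a non-trivial valuation of $K(X)$. This valuation corresponds to a place $p$ at which every non-scalar element of $\OO(X)$ has a pole. In particular, $p$ is a place at infinity. Suppose that $q$ is another place at infinity. By the Riemann--Roch theorem, there is a non-constant function whose only pole is $q$ and which lies in the conductor of $\OO(X)$. It belongs to $\OO(X)$ and has no pole at $p$, a contradiction.

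It remains to count dimensions when $X$ is smooth of genus $g\geq 1$. Then $H^0(K_C+p)=H^0(K_C)$, so the proof of Lemma \ref{Sigma} gives $\dim\Sigma\leq(3g-1)+(2g-2)$. We can therefore replace $\rho$ by $5g-3$ and take $a=7g+1$, $L=16g$. Then $\dim S_1=21g-2$.

We claim that $r=3$ is large enough in Lemma \ref{universal}. On a fibre, $H^1(\CF)$ is dual to the space of traceless endomorphisms of $V_\ell$ that lie in $\fg_3$ at $p$. Such an endomorphism vanishes at $p$, so its determinant is zero. If it is nonzero, then its image is a line bundle $I$ which is a quotient of $V_\ell$ and satisfies $I(p)\subseteq V_\ell$. Then $H^1(I)=0$ and $H^0(I(p))=0$. This gives $\chi(I)\geq 0\geq\chi(I)+1$, which is impossible.

For $r=3$ the bundle $\CF$ has rank $3$ and degree $6g-1$ on a fibre. So $e=3g+2$ and $n=24g$. $\Box$

\section{Every Ring of Differential Operators Embeds in a Weyl Division Ring}\label{fields}

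For a field $F$ of finite transcendence degree over $K$, let $\CD(F)$ be the algebra generated by $F$ and its $K$-derivations. It is a simple Ore domain. If $F'$ is algebraic over $F$, then $\CD(F)\subseteq\CD(F')$. For an affine variety $X$ we have $Q(\CD(X))=Q(\CD(K(X)))$.

To prove Theorem \ref{main2} we regard a variety as a curve over a function field, and we show that the derivations of that field also lift to flows.

Let $k$ be the algebraic closure of a field of rational functions $K(b_1,\ldots,b_{m-1})$, where $m\geq 1$. Let $C$ be a smooth projective curve over $k$, and let $p\in C$. Apply Sections \ref{bundles} and \ref{curves} to the smooth curve $X=C\backslash p$, for which $Z=0$. We obtain $S=\mA^n_k$, the module $M$ and the connection $\nabla$. Put
$$F:=k(S),\qquad E:=k(C)\otimes_kF\subset F((t)).$$
In this section we extend scalars from $\La$ to $F$, and we keep the notation $M$ and $\fg_j$. Then $N:=k(C)\otimes_RM=E^2$.

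Every $K$-derivation $D$ of $F$ has a unique extension to $E$ that kills $t$. This extension acts on Laurent series coefficientwise, and it commutes with $\theta$. Similarly, let $\delta_i$ be the derivation of $k(C)$ that extends $\der/\der b_i$ and kills $t$. Then
$$\CD(k(C))=k(C)[\delta_1,\ldots,\delta_{m-1},\theta],$$
where the $m$ derivations commute.

For a derivation $D$ of $E$, put $D^\flat:=D+D(f)/(2f)$. The map $D\mapsto D^\flat$ is $E$-linear and respects commutators, and $\nabla_\theta=\theta^\flat+\beta$. Let $\fL$ be the $F$-vector space of all operators on $N$ that commute with $\nabla_\theta$ and have the form
$$\Xi=D^\flat+G,\qquad D\in\Der_K(F),\qquad G\in\slt(E)\cap\fg_{-1}.$$
Commuting with $\nabla_\theta$ means that
\begin{equation}\label{isom}
D(\beta)=\theta(G)+[\beta,G].
\end{equation}

\begin{lemma}\label{Lprop}
Let $\Xi=D^\flat+G\in\fL$.
\begin{enumerate}
\item $G\in c(\Xi)u^{-1}+\fg_0$ for a unique $c(\Xi)\in F$.
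\item If $D=0$, then $G=0$.
\item The space $\fL$ is closed under commutators.
\item If $D$ is $k$-linear, then $\Xi M\subseteq M$.
\end{enumerate}
\end{lemma}

{\it Proof}. Note that a homogeneous traceless matrix commutes with $u^{-r}$ only if it is a multiple of an odd power of $u$.

$1$. Both $D(\beta)$ and $\theta(G)$ lie in $\fg_{1-r}$. So the terms of degree $-1-r$ in (\ref{isom}) show that the term of degree $-1$ of $G$ commutes with $u^{-r}$.

$2$. Suppose that $D=0$ and $G\neq 0$. By (\ref{isom}), the lowest term of $G$ commutes with $u^{-r}$. So it equals $\lambda u^j$ with $\lambda\neq 0$ and $j$ odd. Then the scalar matrix $G^2$ has lowest term $\lambda^2t^j$, where $j\neq 0$. But (\ref{isom}) gives $\theta(G^2)=-[\beta,G^2]=0$, a contradiction.

$3$. For $\Xi'=D'^{\,\flat}+G'\in\fL$ we have
$$[\Xi,\Xi']=[D,D']^\flat+D(G')-D'(G)+[G,G'],$$
and $[G,G']\in\fg_{-1}$ by statement 1.

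$4$. The derivation $D$ kills $k(C)$. So the map $M\to N/M$ induced by $\Xi$ is $R\otimes F$-linear and commutes with $\nabla$. Its image is a finitely generated torsion $R\otimes F$-module with a connection. On a smooth curve in characteristic zero such a module is zero. $\Box$

\begin{lemma}\label{onto}
The $F$-linear map
$$\nu:\fL\to F^m,\qquad\Xi=D^\flat+G\mapsto\big(c(\Xi),D(b_1),\ldots,D(b_{m-1})\big),$$
is surjective.
\end{lemma}

{\it Proof}. The operator of Proposition \ref{flow} is mapped to $(1,0,\ldots,0)$. Fix $i$. It remains to find an element $D^\flat+G$ of $\fL$ with $D|_k=\der/\der b_i$ and $G\in\fg_1$.

The $k$-algebra $R$ is smooth, so $\der/\der b_i$ extends to a derivation $\widetilde\delta$ of $R$. Write $\widetilde\delta=\delta_i+h\theta$ with $h\in k(C)$. Choose any $D\in\Der_K(F)$ that extends $\der/\der b_i$. Then the derivation $D+h\theta$ of $E$ preserves $R\otimes F$.

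The module $M$ is projective, so this derivation lifts to an operator $\Xi'$ on $M$ that satisfies the Leibniz rule. Adding an element of $R\otimes F$ to $\Xi'$, we make it compatible with the pairing (\ref{pairing}). Then
$$\Xi:=\Xi'-h\nabla_\theta=D^\flat+G\quad{\rm for\;some}\;\;G\in\slt(E).$$
By Proposition \ref{family}.(2), we can add to $\Xi'$ an operator $\xi+G'$ that preserves $M$, with $\xi\in\Der_k(F)$, so as to achieve $G\in\fg_1$. This replaces $D$ by $D+\xi$ and does not change $D|_k$.

Consider the traceless form
$$\kappa:=[\Xi,\nabla_\theta]\,\frac{dt}{t}=\big(D(\beta)-\theta(G)-[\beta,G]\big)\frac{dt}{t}.$$
At $p$ it lies in $\fg_{1-r}\,dt/t$. Let $\eta\in\Der_k(R)$. A connection on a curve is flat, so $[\nabla_{h\theta},\nabla_\eta]=\nabla_{[h\theta,\eta]}$. Therefore
$$\kappa(\eta)=[\Xi,\nabla_\eta]-\nabla_{[\delta_i,\eta]}=[\Xi',\nabla_\eta]-\nabla_{[\widetilde\delta,\eta]}.$$
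The right-hand side preserves $M$, since $[\widetilde\delta,\eta]\in\Der_k(R)$. So $\kappa$ is a global section of $\CF$ over $F$. By Lemma \ref{universal}, $\kappa=\sum c_j\Phi_j$ with $c_j\in F$. The operator $\Xi-\sum c_j\,\der/\der w_j$ is the required element of $\fL$. $\Box$

\begin{proposition}\label{relative}
The algebra $\CD(k(C))$ embeds in the division ring $\Gamma:=Q(\CD(F))$.
\end{proposition}

{\it Proof}. We split the proof into three steps.

{\it Step 1. There are operators $\Xi_i=D_i^\flat+G_i\in\fL$, $0\leq i\leq m-1$, which $\nu$ maps to the standard basis of $F^m$ and which satisfy $[\Xi_i,\Xi_j]\in F\,\Xi_0$ for all $i,j$.}

By Lemma \ref{Lprop}.(2), the map $\Xi\mapsto D$ embeds $\ker\nu$ in $\Der_k(F)$. So we can choose some of the coordinates of $S$, say $y_1,\ldots,y_s$, such that $\Xi\mapsto(Dy_1,\ldots,Dy_s)$ is an isomorphism $\ker\nu\to F^s$. Put
$$\fH:=\{D^\flat+G\in\fL\;|\;Dy_1=\cdots=Dy_s=0\}.$$
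Then $\fL=\ker\nu\oplus\fH$. By Lemma \ref{onto}, $\nu$ maps $\fH$ isomorphically onto $F^m$. Let $\Xi_0,\ldots,\Xi_{m-1}\in\fH$ correspond to the standard basis. By Lemma \ref{Lprop}.(3), $\fH$ is closed under commutators. The derivations $[D_i,D_j]$ kill $b_1,\ldots,b_{m-1}$, so $[\Xi_i,\Xi_j]\in F\,\Xi_0$.

{\it Step 2. Construction of a one-dimensional left $\Gamma$-space $\CM$.}

The derivation $D_0$ is $k$-linear, and it is nonzero by Lemma \ref{Lprop}.(2). So the subalgebra $T:=F[D_0]$ of $\Gamma$ is isomorphic to $F[\der;D_0]$. It acts on $N$, with $D_0$ acting as $\Xi_0$, and this action commutes with $k(C)$ and $\nabla_\theta$. By Lemmas \ref{Lprop}.(4) and \ref{free}, $M$ is a free $T$-module of rank one.

A nonzero element of $R$ acts injectively on $M\simeq T$, so it acts as right multiplication by a nonzero element of $T$. Hence it acts bijectively on $\Gamma\otimes_TM\simeq\Gamma$. Since $N$ is the localization of $M$ at $R\backslash\{0\}$, the space
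$$\CM:=\Gamma\otimes_TN=\Gamma\otimes_TM$$
is one-dimensional over $\Gamma$.

{\it Step 3. The algebra $\CD(k(C))$ acts on $\CM$ by $\Gamma$-linear maps.}

Let $k(C)$ and $\theta$ act on the second factor, with $\theta$ acting as $\nabla_\theta$. For $1\leq i\leq m-1$, define
$$\varepsilon_i(\gamma\otimes v):=\gamma\otimes\Xi_iv-\gamma D_i\otimes v,\qquad\gamma\in\Gamma,\;v\in N.$$
By Step 1, $\ad D_i$ preserves $T$, and for $z\in T$ the element $[D_i,z]$ acts on $N$ as $[\Xi_i,z]$. Hence
$$\gamma\otimes\Xi_izv-\gamma D_i\otimes zv=\gamma z\otimes\Xi_iv-\gamma zD_i\otimes v .$$
So $\varepsilon_i$ is well defined, and it is clearly $\Gamma$-linear.

We have $[\varepsilon_i,\nabla_\theta]=0$, and $[\varepsilon_i,h]=\delta_i(h)$ for $h\in k(C)$. Finally,
$$[\varepsilon_i,\varepsilon_j](\gamma\otimes v)=\gamma\otimes[\Xi_i,\Xi_j]v-\gamma[D_i,D_j]\otimes v=0,$$
because $[\Xi_i,\Xi_j]=\lambda\Xi_0$ and $[D_i,D_j]=\lambda D_0$ with the same $\lambda\in F$. So the rule $\delta_i\mapsto\varepsilon_i$ completes the action to a $K$-algebra homomorphism
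$$\CD(k(C))\to\End_\Gamma(\CM)\simeq\Gamma^{\op}.$$
It is injective, since $\CD(k(C))$ is simple. Taking formal adjoints of differential operators gives $\Gamma^{\op}\simeq\Gamma$. $\Box$

{\bf Proof of Theorem \ref{main2}}. We use induction on $m=\dim X$. The case $m=0$ is trivial.

Let $m\geq 1$. Choose algebraically independent elements $b_1,\ldots,b_{m-1}\in K(X)$, and let $k$ be the algebraic closure of $K(b_1,\ldots,b_{m-1})$ inside an algebraic closure of $K(X)$. The compositum $k\cdot K(X)$ is the function field $k(C)$ of a smooth projective curve over $k$, and it is algebraic over $K(X)$. By Proposition \ref{relative}, we have embeddings
$$Q(\CD(X))\to Q(\CD(k(C)))\to Q(\CD(k(s_1,\ldots,s_n))),$$
where $s_1,\ldots,s_n$ are indeterminates.

The division ring $Q(\CD(X))$ is finitely generated over $K$ as a division ring. So its image lies in
$$Q(\CD(k'(s_1,\ldots,s_n)))=Q(\CD(k')\otimes A_n)$$
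for some finite extension $k'$ of $K(b_1,\ldots,b_{m-1})$. The field $k'$ is the function field of a variety of dimension $m-1$. By induction, $\CD(k')$ embeds in $Q(A_{n'})$ for some $n'$. Then $\CD(k')\otimes A_n$ embeds in $Q(A_{n'})\otimes A_n\subseteq Q(A_{n'+n})$, and so does its quotient division ring. $\Box$

{\bf Question 1}. {\em Is there a single $n$ such that $A_n$ contains $\OO(X)$ for all curves $X$ with one place at infinity? In particular, does a general curve of large genus occur in $A_1$?}

{\bf Question 2}. {\em Can the embedding in Theorem \ref{main1} be chosen so that $\OO(X)$ is the centralizer in $A_n$ of each of its non-scalar elements?}

{\bf Question 3}. {\em Let $B$ be a filtered algebra such that ${\rm gr}\,B$ is a finitely generated commutative domain. Does $B$ embed in a Weyl division ring? If, in addition, $B_0=K$, does $B$ embed in a Weyl algebra?}

\end{document}
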